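\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\vol{\operatorname{vol}}
\def\Mov{\operatorname{Mov}}
\def\Fix{\operatorname{Fix}}
\def\cone{\operatorname{cone}}
\def\Sum{\mathsf{S}}
\def\Int{\mathsf{I}}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }

\begin{document}
\begin{center}
{\large\bf EHRHART POSITIVITY OF COXETER POLYPOSITROIDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent{\textsc{Abstract.}}
We write the number of lattice points in a Coxeter polypositroid of type $A$, $B$ or $C$ as a sum of the volumes of its faces with positive weights. Each weight is a probability attached to a noncrossing partition. It follows that the polypositroids of types $B_n$ and $C_n$ are Ehrhart positive, which extends a theorem of Li and Shao beyond type $A$. For an arbitrary Weyl group we show that the four highest Ehrhart coefficients are positive. Together these results establish Ehrhart positivity in every non-simply-laced type and in type $D_4$. Among the applications are generalized associahedra and a multivariate form of positivity for Minkowski sums.

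\section{Introduction}

Polypositroids were introduced by Lam and Postnikov \cite{LP}, who defined them for every Weyl group. Let $R$ be an irreducible crystallographic root system spanning a Euclidean space $V$. Let $Q$ be its root lattice, $W$ its Weyl group and $c\in W$ a Coxeter element. The operator $1-c$ is invertible on $V$, and the vectors in $(1-c)^{-1}R$ are called \emph{twisted roots}.

\begin{defi}[\cite{LP}]
A polytope $P\subset V$ is a \emph{$(W,c)$-polypositroid} if its edges are parallel to roots and it is an intersection of half-spaces whose normals are twisted roots.
\end{defi}

We call $P$ a \emph{lattice} polytope if its vertices lie in $Q$. Then $i(P,t)=|tP\cap Q|$ is a polynomial in the positive integer $t$. We say that $P$ is \emph{Ehrhart positive} if the coefficients of $1,t,\ldots,t^{\dim P}$ in $i(P,t)$ are positive.

In type $A$ the lattice polypositroids include, up to translation, the base polytopes of all positroids. Matroid polytopes are not Ehrhart positive in general \cite{Fer2}, but Ferroni, Jochemko and Schr\"oter \cite{FJS} conjectured that positroid polytopes are. This was shown for hypersimplices by Ferroni \cite{Fer1}, for $(a,b)$-Catalan matroids by Chen, Li and Yao \cite{CLY}, for lattice path matroids by Ferroni, Morales and Panova \cite{FMP}, and for series-parallel matroids by Li and Shao \cite{LS1}. Recently Li and Shao \cite{LS2} proved that all lattice polypositroids of type $A$ are Ehrhart positive.

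This leaves the same question for the other Weyl groups, where we know of no earlier result. The other types give new polytopes. Already in rank two they include octagons, while a polygon of type $A$ has at most six edges. In this paper we prove the following.

\begin{theo}\label{main}
Let $R$ be of type $B_n$, $C_n$, $F_4$, $G_2$ or $D_4$. Then every lattice $(W,c)$-polypositroid is Ehrhart positive.
\end{theo}

To prove Theorem \ref{main}, we use a formula that resembles one of Chen, Li and Yao \cite{CLY}. They tile a hypersimplex by the cyclic shifts of one piece. The pieces meet in products indexed by the gaps of a subset of a circle, and averaging over the shifts turns a valuation into a sum with positive weights $1/z_\lambda$. A general polypositroid has no cyclic symmetry. However, each of its faces cuts a circle into gaps, and we average in each gap separately, in the normal fan. For a simplex this gives back their weights (Example \ref{simplex}).

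Write $P^\theta$ for the face of $P$ on which a linear functional $\theta$ is maximal. In Section 2 we attach a subspace $U_\pi\subseteq V$ to each noncrossing partition $\pi$, and in \eqref{proj} we define an oblique projection $p_\pi$ onto $U_\pi^\perp$. Let $\vol_\pi$ be Lebesgue measure on the translates of $U_\pi$, normalized by the lattice $Q\cap U_\pi$.

\begin{theo}\label{formula}
Let $P$ be a lattice $(W,c)$-polypositroid of type $A_{n-1}$, $B_n$ or $C_n$. Let $\sigma=(\sigma_1,\ldots,\sigma_n)$ have independent coordinates with density $e^x/(1+e^x)^2$. Then
\begin{equation}\label{main-formula}
i(P,t)=\sum_{\pi}\mathbb{E}\Big[\vol_\pi\big(P^{\,p_\pi(\sigma)}\big)\Big]\,t^{\dim U_\pi},
\end{equation}
where $\pi$ runs over the noncrossing partitions of the given type.
\end{theo}

Formulas of this shape go back to McMullen \cite{Mc2}, and general constructions were given by Pommersheim and Thomas \cite{PT} and by Berline and Vergne \cite{BV}. Their weights can be negative, while ours are probabilities. In type $A$, the positivity that follows from \eqref{main-formula} is the theorem of Li and Shao. Their proof also uses positive integral kernels, which they obtain from an inclusion-exclusion recursion over intervals.

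The remaining cases of Theorem \ref{main} have rank at most four. They follow from a statement that holds in all types.

\begin{theo}\label{top}
Let $R$ be arbitrary and let $P$ be a lattice $(W,c)$-polypositroid of dimension $d$. Then the coefficient of $t^j$ in $i(P,t)$ is positive for $\max(0,d-3)\le j\le d$.
\end{theo}

For $D_n$ with $n\ge5$ and for $E_6,E_7,E_8$ we do not determine the signs of the lower coefficients, and there the question remains open. As applications we treat Minkowski sums and generalized associahedra.

\section{Preliminaries}

Let $[P]$ be the indicator function of a polyhedron $P$. A \emph{valuation} is a function of rational polyhedra that respects all linear relations among their indicator functions. We write $\equiv$ for equality modulo indicator functions of rational polyhedra that contain a line, and $N^\circ$ for the polar of a cone $N$. The following facts are standard, see Barvinok \cite{Bar}.

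\begin{lem}\label{standard}
{\rm (i)} There is a valuation $\Sum$, with values in meromorphic functions of $\xi$, such that $\Sum(P)=\sum_{x\in P\cap Q}e^{\langle\xi,x\rangle}$ wherever the sum converges absolutely, and $\Sum(P)=0$ if $P$ contains a line. The same holds for $\int_Pe^{\langle\xi,x\rangle}dx$ on the polyhedra lying in translates of a fixed rational subspace.

{\rm (ii)} If $P$ is a polytope and $N_v$ is the normal cone at the vertex $v$, then $[P]\equiv\sum_v[v+N_v^\circ]$.

{\rm (iii)} If a full-dimensional cone $N$ is subdivided into full-dimensional cones $N_i$, then $[N^\circ]\equiv\sum_i[N_i^\circ]$.
\end{lem}

We set $P^\theta=\emptyset$ if $\theta$ is unbounded above on $P$. For fixed $\theta$, the map $P\mapsto[P^\theta]$ is a valuation. Indeed, fix a point $x$, take $0<\varepsilon\ll\delta\ll1$, and let $H$ be the part of the cube of radius $\delta$ around $x$ where $\theta\ge\theta(x)+\varepsilon$. Then $[P^\theta](x)=[P](x)-\chi(P\cap H)$, where $\chi$ is the Euler characteristic.

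All Coxeter elements are conjugate, so in types $A,B,C$ we may fix one. Let $E$ be the cyclically ordered set
\[
E=\{1,\ldots,n\}\ \text{ in type }A_{n-1},\qquad E=\{1,\ldots,n,-1,\ldots,-n\}\ \text{ in types }B_n,C_n,
\]
and let $a^+$ be the successor of $a$. In type $A$, the space $V$ consists of the $x\in\R^n$ with coordinate sum zero, $Q=V\cap\Z^n$, and functionals are vectors of $\R^n$ modulo constants. In types $B$ and $C$ we have $V=\R^n$, and we put $e_{-a}=-e_a$ and $v_{-a}=-v_a$ for every $v\in\R^n$. Here $Q=\Z^n$ in type $B$, and $Q$ consists of the integer vectors with even coordinate sum in type $C$. In all three cases we take $c(e_a)=e_{a^+}$.

For $I\subseteq E$ put $e_I=\sum_{a\in I}e_a$ and $x(I)=\langle e_I,x\rangle$. Note that $x(E)=0$ on $V$. An \emph{interval} is a proper nonempty set of cyclically consecutive elements of $E$. If $I$ starts at $a$ and stops just before $b$, then $(1-c)e_I=e_a-e_b$. Hence the twisted roots are, up to positive factors, the functionals $e_I$ of intervals. Put $I^*=I$ in type $A$, and $I^*=E\setminus(-I)$ in types $B$ and $C$, so that $e_{I^*}=e_I$.

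We regard $E$ as the set of sides of a polygon, and draw an interval as the chord joining its two ends. Two intervals $I,J$ \emph{cross} if $I\cap J$, $I\setminus J$, $J\setminus I$ and $E\setminus(I\cup J)$ are all nonempty, that is, if their chords cross.

\begin{lem}\label{uncross}
Let $P$ be a $(W,c)$-polypositroid of type $A$, $B$ or $C$, and let $h(I)=\max_{x\in P}x(I)$. If $I$ and $J$ cross, then
\[
h(I)+h(J)\ge h(I\cap J)+h(I\cup J).
\]
\end{lem}

\pf Since the edges of $P$ are parallel to roots, its normal fan coarsens the fan of Weyl chambers \cite{ACEP}. So two functionals in a common closed chamber have a common maximizer on $P$. If this applies to $e_{I\cap J}$ and $e_{I\cup J}$, the inequality follows from $e_{I\cap J}+e_{I\cup J}=e_I+e_J$.

It does apply in type $A$. It also applies in types $B$ and $C$ when $|I|,|J|\le n$, because then $(e_{I\cup J})_a=1$ for every $a\in I\cap J$. If $|I|,|J|\ge n$, we pass to $I^*$ and $J^*$.

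It remains to treat $|I|<n<|J|$. Put $X=I\cap J$, $Y=(I\cup J)^*$ and $Z=I\setminus J$. Then $I=X\sqcup Z$ and $E\setminus J=Z\sqcup(-Y)$, so
\[
e_I=e_X+e_Z,\qquad e_J=e_Y-e_Z.
\]
The intervals $I$ and $E\setminus J$ contain no antipodal pair, and $-Y$ is disjoint from $I$. Hence $X\cup Y$ contains no antipodal pair, and $Z$ is disjoint from $\pm X$ and $\pm Y$.

Choose $\theta$ with $\theta_a=1$ on $X\cup Y$, and with the remaining coordinates distinct and in $(0,1)$. The only roots orthogonal to $\theta$ are $e_a-e_b$ with $a,b\in X\cup Y$. Therefore $x(Z)$ is constant on $P^\theta$. Since $\theta$ shares a closed chamber with $e_X$, and also one with $e_Y$, the face $P^\theta$ contains a maximizer $x$ of $e_X$ and a maximizer $x'$ of $e_Y$. Thus
\[
h(I\cap J)+h(I\cup J)=x(X)+x(Z)+x'(Y)-x'(Z)\le h(I)+h(J),
\]
as required.\qed

A \emph{frame} is a set $T$ of pairwise noncrossing intervals, closed under $*$, such that the vectors $e_I$, taken once for each orbit $\{I,I^*\}\subseteq T$, form a basis of the dual of $V$. Subsets of a frame are always assumed closed under $*$. For $S\subseteq T$ put
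\[
N_S=\cone(e_I\colon I\in S),\qquad K_T=N_T^\circ,\qquad K_{T,S}=\{x\in K_T\colon x(I)=0\text{ for }I\in S\}.
\]

\begin{lem}\label{refine}
Let $P$ be a $(W,c)$-polypositroid of type $A$, $B$ or $C$. The normal fan of $P$ is refined by a fan whose maximal cones are cones $N_T$ of frames. Hence $[P]\equiv\sum_T[v_T+K_T]$, where each $v_T$ is a vertex of $P$.
\end{lem}

\pf Choose generic numbers $\eta_I=\eta_{I^*}$ close to $|I|(|E|-|I|)$. For crossing $I,J$ we have $\eta_I+\eta_J>\eta_{I\cap J}+\eta_{I\cup J}$, since before the perturbation the difference is $2|I\setminus J||J\setminus I|$. Put $r_I=h(I)+\varepsilon\eta_I$ and
\[
P_\varepsilon=\{x\in V\colon x(I)\le r_I\text{ for all intervals }I\}.
\]
For small $\varepsilon>0$ this polytope is full-dimensional, the functionals tight at each vertex form a basis, and the collection of these bases does not depend on $\varepsilon$. As $\varepsilon\to0$, each vertex tends to a point of $P_0=P$ at which the same inequalities are tight. So the normal fan of $P_\varepsilon$ refines that of $P$.

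If crossing intervals $I,J$ were both tight at a point $x\in P_\varepsilon$, then Lemma \ref{uncross} would give
\[
r_I+r_J=x(I\cap J)+x(I\cup J)\le r_{I\cap J}+r_{I\cup J}<r_I+r_J.
\]
Hence the tight intervals at each vertex form a frame. The last assertion follows from Lemma \ref{standard}(ii) and (iii).\qed

A \emph{noncrossing partition} is a partition $\pi$ of $E$ whose blocks do not cross on the circle. In types $B$ and $C$ it is required to be invariant under $a\mapsto-a$, as in Reiner \cite{Rei}. We also view $\pi$ as the permutation that sends each element to the next one in its block. Put
\[
U_\pi=\{x\in V\colon x(D)=0\text{ for every block }D\text{ of }\pi\}.
\]
Its annihilator $U_\pi^\perp$ consists of the functionals that are constant on blocks. Distinct partitions give distinct subspaces.

The chords of a subset $S$ of a frame cut the polygon into regions. Grouping the sides by regions gives a noncrossing partition $\pi_S$. Each $I\in S$ is a union of blocks. Conversely, the complement of a block is a disjoint union of intervals that belong to $S$ or have their complements in $S$. Therefore
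\begin{equation}\label{span}
\operatorname{span}N_S=U_{\pi_S}^\perp,\qquad \operatorname{span}K_{T,S}=U_{\pi_S}.
\end{equation}

\section{The Local Formula in Types $A$, $B$ and $C$}

For a noncrossing partition $\pi$ and $\sigma\in\R^n$, let $p_\pi(\sigma)$ be the functional $\theta$ determined by
\begin{equation}\label{proj}
\theta_{a^+}-\theta_a=\sigma_{\pi^{-1}(a^+)}-\sigma_a\qquad\text{for all }a\in E.
\end{equation}
In type $A$ the right-hand sides sum to zero, and in types $B$ and $C$ they change sign with $a$. So there is exactly one such functional.

\begin{lem}\label{projection}
The linear map $p_\pi$ takes values in $U_\pi^\perp$ and is the identity on $U_\pi^\perp$.
\end{lem}

\pf Suppose $\pi(a)\ne a$. The open arc from $a$ to $\pi(a)$ is a union of blocks, so $\pi^{-1}$ maps the arc $(a,\pi(a)]$ onto $[a,\pi(a))$. Summing \eqref{proj} over $[a,\pi(a))$ gives $\theta_{\pi(a)}=\theta_a$. If $\sigma$ is constant on blocks, then $\theta=\sigma$ solves \eqref{proj}.\qed

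We prove a version of \eqref{main-formula} for exponential sums. Put $g(x)=1/(2\cosh(x/2))$, so that $g^2$ is the density in Theorem \ref{formula}. For $\xi\in\R^n$ let
\[
G_\pi(\sigma)=\prod_{a=1}^n g(\sigma_a-\xi_a)\,g(\sigma_a-\xi_{\pi(a)}).
\]
In types $B$ and $C$ the factor of $a$ is unchanged under $a\mapsto-a$, because $g$ is even. With $s=e^x$ and $z_a=e^{\xi_a}$ we have $g(x-\xi_a)=\sqrt{sz_a}/(s+z_a)$. This gives
\begin{equation}\label{integrals}
\int_x^\infty g(y-\xi_b)^2\,dy=\frac{z_b}{s+z_b},\qquad
\int_{\R}g(y-\xi_a)g(y-\xi_b)\,dy=\sqrt{z_az_b}\;\frac{\xi_b-\xi_a}{z_b-z_a}.
\end{equation}

Let $\Int_\pi$ be the valuation $\int e^{\langle\xi,x\rangle}d\vol_\pi(x)$ of Lemma \ref{standard}(i). Let $P$ be any rational polyhedron. For $\theta\in U_\pi^\perp$ outside finitely many proper subspaces, the face $P^\theta$ is empty or lies in a translate of $U_\pi$. By Lemma \ref{projection} this holds for $\theta=p_\pi(\sigma)$ and almost all $\sigma$. So for generic real $\xi$ we may define
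\begin{equation}\label{Phi}
\Phi(P)=\sum_\pi\int_{\R^n}\Int_\pi\big(P^{\,p_\pi(\sigma)}\big)\,G_\pi(\sigma)\,d\sigma.
\end{equation}

\begin{lem}\label{valuation}
The function $\Phi$ is a valuation. It vanishes on polyhedra that contain a line, and $\Phi(v+P)=e^{\langle\xi,v\rangle}\Phi(P)$.
\end{lem}

\pf A linear relation among polyhedra passes to their faces $P^\theta$, and $\Int_\pi$ respects it. If $P$ contains a line, then $P^\theta$ is empty or contains a line. The last claim is clear.\qed

By \eqref{span}, for a frame $T$ the definition reads
\begin{equation}\label{Phiframe}
\Phi(K_T)=\sum_{S\subseteq T}\Int_{\pi_S}(K_{T,S})\int_{p_{\pi_S}(\sigma)\in N_S}G_{\pi_S}(\sigma)\,d\sigma.
\end{equation}
We evaluate this sum by removing one side of the polygon at a time. Let $\Gamma_T$ be the graph formed by the chords of $T$ on the vertices of the polygon.

\begin{lem}\label{leaf}
Let $n\ge2$ and let $T$ be a frame. Either $\Gamma_T$ has a leaf whose chord is a side of the polygon, or the type is $B$ or $C$ and $\Gamma_T$ is the boundary of the polygon.
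\end{lem}

\pf Write $x_a$ as the increment along the side $a$ of a function $y$ on the vertices. In type $A$ the function $y$ is defined up to a constant. In types $B$ and $C$ we require $y$ to take opposite values at antipodal vertices. Then $x(I)$ is the difference of the values of $y$ at the two ends of the chord of $I$.

In type $A$ it follows that $\Gamma_T$ is a spanning tree. In types $B$ and $C$, every component of $\Gamma_T$ is centrally symmetric. Otherwise we could set $y=1$ on a component, $y=-1$ on its mirror image and $y=0$ elsewhere, and obtain a nonzero vector killed by all $e_I$ with $I\in T$. Two disjoint centrally symmetric components would cross, so $\Gamma_T$ is connected. It has $2n$ vertices and at most $2n$ edges, hence at most one cycle. If it has no leaf, it is a noncrossing Hamiltonian cycle, which is the boundary.

Now suppose that $\Gamma_T$ has a leaf $v$, with chord $vw$. A cycle avoids $v$ and cannot cross $vw$, so one of the two open arcs between $v$ and $w$ meets no cycle. Among all leaves and all such arcs choose a shortest arc. If it contained a vertex, its vertices together with $w$ would induce a tree. This tree has a leaf $v'\ne w$. Then $v'$ is a leaf of $\Gamma_T$, and its chord cuts off a shorter arc of the same kind. So the chosen arc contains no vertex, and $vw$ is a side.\qed

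\begin{prop}\label{local}
For every frame $T$ we have $\Phi(K_T)=\Sum(K_T)$.
\end{prop}

\pf We use induction on $n$.

Let $n=1$. In type $A$ we have $V=0$ and both sides equal $1$. In types $B$ and $C$ we may assume $K_T=\{x_1\le0\}$, since both sides are invariant under $(x,\xi,\sigma)\mapsto(-x,-\xi,-\sigma)$. Put $z=z_1$. By \eqref{integrals}, the vertex contributes $z/(z+1)$ to \eqref{Phiframe}. The ray has $\pi(1)=-1$, so $\int G_\pi=2z\xi_1/(z^2-1)$. Its value of $\Int_\pi$ is $1/\xi_1$ if $Q=\Z$, and $1/(2\xi_1)$ if $Q=2\Z$. The totals are
\[
\frac{z}{z+1}+\frac{2z}{z^2-1}=\frac1{1-z^{-1}},\qquad \frac{z}{z+1}+\frac{z}{z^2-1}=\frac1{1-z^{-2}},
\]
which are the two values of $\Sum(K_T)$.

Let $n\ge2$. Suppose first that $\Gamma_T$ has a leaf between the sides $a$ and $b$, and that its chord is the side $b$. Reversing the cyclic order replaces $\pi$ by $\pi^{-1}$, and the substitution $\tilde\sigma_d=\sigma_{\pi^{-1}(d)}$ then carries both \eqref{proj} and $G_\pi$ to their reversed versions. So we may assume $b=a^+$. By the sign symmetry used above, we may also assume $\{b\}\in T$.

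Delete $b$ from $E$, together with $-b$ in types $B$ and $C$. This gives a set $E'$ of the same type, with lattice $Q'=Q\cap\{x_b=0\}$. Every interval of $T$ other than $\{b\}$ and $\{b\}^*$ contains both or neither of $a$ and $b$, and likewise for $-a$ and $-b$. These intervals therefore form a frame $T'$ on $E'$, and
\[
K_T=K_{T'}+\R_{\ge0}(e_a-e_b),\qquad Q=Q'\oplus\Z(e_a-e_b).
\]
Consequently
\begin{equation}\label{Sstep}
\Sum(K_T)=\frac{z_b}{z_b-z_a}\,\Sum(K_{T'}).
\end{equation}

Let $\iota$ extend a functional on $E'$ to $E$ by $\theta_b=\theta_a$. It sends the vectors $e_I$ of $T'$ to the corresponding vectors of $T$. Fix $S'\subseteq T'$ and put $\pi'=\pi_{S'}$. Two subsets of $T$ lie over $S'$. We compare their terms in \eqref{Phiframe} with the term of $S'$, whose integration variable we call $\sigma'$. Put $s=e^{\sigma'_a}$.

If the subset contains $\{b\}$, then its face is $K_{T',S'}$, and its partition $\pi$ is $\pi'$ with the new singleton $b$. Let $\sigma'$ be the restriction of $\sigma$ to $E'$. From \eqref{proj} we get
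\[
p_\pi(\sigma)=\iota\,p_{\pi'}(\sigma')+(\sigma_b-\sigma_a)e_b,\qquad G_\pi(\sigma)=G_{\pi'}(\sigma')\,g(\sigma_b-\xi_b)^2 .
\]
So the only new condition is $\sigma_b\ge\sigma_a$. Integrating over $\sigma_b$ multiplies the integrand of $S'$ by
\begin{equation}\label{tight}
\frac{z_b}{s+z_b}.
\end{equation}

If the subset does not contain $\{b\}$, then its face is $K_{T',S'}+\R_{\ge0}(e_a-e_b)$, which multiplies the exponential integral by $1/(\xi_b-\xi_a)$. Its partition has $\pi(a)=b$ and $\pi(b)=\pi'(a)$. This time put $\sigma'_a=\sigma_b$ and keep the other coordinates. Then $\sigma_{\pi^{-1}(d)}=\sigma'_{\pi'^{-1}(d)}$ for all $d\in E'$, and we get
\[
p_\pi(\sigma)=\iota\,p_{\pi'}(\sigma'),\qquad
G_\pi(\sigma)=G_{\pi'}(\sigma')\,\frac{g(\sigma'_a-\xi_b)}{g(\sigma'_a-\xi_a)}\,g(\sigma_a-\xi_a)\,g(\sigma_a-\xi_b).
\]
The variable $\sigma_a$ is unconstrained. Integrating over it with \eqref{integrals}, we find that the integrand of $S'$ is multiplied by
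\begin{equation}\label{free}
\frac{\sqrt{z_az_b}}{z_b-z_a}\cdot\frac{\sqrt{z_b}\,(s+z_a)}{\sqrt{z_a}\,(s+z_b)}=\frac{z_b}{s+z_b}\cdot\frac{s+z_a}{z_b-z_a}.
\end{equation}

The sum of \eqref{tight} and \eqref{free} is $z_b/(z_b-z_a)$, which does not depend on $s$. Summing over $S'$ gives $\Phi(K_T)=\frac{z_b}{z_b-z_a}\Phi(K_{T'})$. By \eqref{Sstep} and induction, $\Phi(K_T)=\Sum(K_T)$.

By Lemma \ref{leaf}, it remains to treat the case where $\Gamma_T$ is the boundary. Then $T$ contains functionals $f_1=\pm e_1$ and $f_2=\pm e_2$. Let $f=\pm(e_1+e_2)$ have the same sign as $f_1$, so that $f=f_1+f_2$ or $f_1=f+f_2$. Replacing $f_1$ or $f_2$ by $f$ gives two frames $T_1$ and $T_2$. In each of them the vertex between the sides $1$ and $2$ is a leaf of the kind just treated. One of the cones $N_T,N_{T_1},N_{T_2}$ is subdivided by the other two. By Lemma \ref{standard}(iii), $[K_T]\equiv\pm[K_{T_1}]\pm[K_{T_2}]$. Both $\Phi$ and $\Sum$ respect this relation, and the proof is complete.\qed

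\noindent{\it Proof of Theorem \ref{formula}.}
By Lemma \ref{refine}, Lemma \ref{valuation} and Proposition \ref{local}, we have $\Phi(P)=\Sum(P)$ for generic $\xi$, since the vertices $v_T$ lie in $Q$. As $P$ is bounded, both sides are continuous in $\xi$. At $\xi=0$ the function $G_\pi$ is the density of $\sigma$, the valuation $\Int_\pi$ is $\vol_\pi$, and $\Sum(P)=|P\cap Q|$. Applying this to $tP$ gives \eqref{main-formula}.\qed

\begin{exam}\label{simplex}
{\rm Let $P$ be the simplex $\operatorname{conv}(e_1,\ldots,e_n)$, translated into $V$, in type $A_{n-1}$. A face is given by a nonempty set $A\subseteq E$. Its partition has the block $A$ and singletons elsewhere. The set $A$ cuts the circle into gaps, each starting at an element of $A$, and their sizes form a partition $\lambda$ of $n$.

If $b$ lies in the gap that starts at $a$, then \eqref{proj} gives $\theta_b-\theta_a=\sigma_b-\sigma_a$. So the face is selected exactly when $\sigma_a$ is the largest coordinate in its gap, for every $a\in A$. In a gap of size $m$ the $m$ cyclic shifts of this cone tile $\R^m$. Hence the weight is $1/(\lambda_1\lambda_2\cdots)$.

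Let $\lambda$ have $\ell$ parts, of which $\alpha_i$ equal $i$, and put $z_\lambda=\prod i^{\alpha_i}\alpha_i!$. By \cite[Section 3]{CLY}, there are $n(\ell-1)!/\prod\alpha_i!$ sets $A$ with gap partition $\lambda$. Each face has volume $1/(\ell-1)!$, so \eqref{main-formula} becomes
\[
\binom{t+n-1}{n-1}=\sum_{\lambda\vdash n}\frac{n}{z_\lambda}\,t^{\ell-1}.
\]}
\end{exam}

\begin{exam}
{\rm In type $B_3$ let $P=\operatorname{conv}(0,e_1,e_2,e_3)$. The edges parallel to $e_1,e_2,e_3$ have weights $\frac13,\frac16,\frac13$. Those parallel to $e_1-e_2$, $e_2-e_3$, $e_1-e_3$ have weights $\frac38,\frac38,\frac14$. The sum is $\frac{11}6$, the linear coefficient of $\binom{t+3}3$.}
\end{exam}

\begin{re}
{\rm The induction in Proposition \ref{local} needs all coordinates to sit on one circle. In type $D_n$ a Coxeter element has two cycles on the signed coordinates, and the exceptional types have no such model. We make no claim about \eqref{main-formula} in those types.}
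\end{re}

\section{Ehrhart Coefficients of Coxeter Polypositroids}

\subsection{Types $A$, $B$ and $C$}

Every term of \eqref{main-formula} is nonnegative, and a little more is true.

\begin{coro}\label{ABC}
Every lattice $(W,c)$-polypositroid of type $A$, $B$ or $C$ is Ehrhart positive.
\end{coro}

\pf Let $0\le j\le\dim P$ and let $F$ be a face of dimension $j$. By Lemma \ref{refine}, its normal cone contains a cone $N_S$ of the same dimension. By \eqref{span}, $F$ is parallel to $U_\pi$ for $\pi=\pi_S$. By Lemma \ref{projection}, $P^{\,p_\pi(\sigma)}=F$ with positive probability. So $F$ makes a positive contribution to the coefficient of $t^j$.\qed

\subsection{The four highest coefficients}

Now let $R$ be arbitrary. For $u\in W$, let $\Mov(u)$ and $\Fix(u)$ be the image and the kernel of $1-u$. Write $u\le v$ if $\dim\Mov(u)+\dim\Mov(u^{-1}v)=\dim\Mov(v)$. We use the following results of Carter \cite{Car}, Bessis \cite{Bes}, and Brady and Watt \cite{BW1,BW2}.

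\begin{theo}[\cite{Car,Bes,BW1,BW2}]\label{NC}
The elements $u\le c$ form a lattice, and for two such elements $u\le v$ if and only if $\Mov(u)\subseteq\Mov(v)$. A reflection $s_\gamma$ satisfies $s_\gamma\le u$ if and only if $\gamma\in\Mov(u)$. Each $u\le c$ is a Coxeter element of the root system $R\cap\Mov(u)$, which spans $\Mov(u)$.
\end{theo}

Let $U=\Mov(u)$ and $\gamma\in R\cap U$. The vector $x=(1-u)^{-1}\gamma\in U$ satisfies $ux=x-\gamma$. Since $|ux|=|x|$, this equals $s_\gamma x$, so $s_\gamma u$ fixes $x$. By dimension,
\begin{equation}\label{hyperplane}
\Mov(s_\gamma u)=U\cap\big((1-u)^{-1}\gamma\big)^\perp.
\end{equation}

Consider the bilinear form $B(x,y)=\langle(1-c)^{-1}x,y\rangle$ on $V$. It is in general not symmetric, but $B(x,x)=\frac12|x|^2$. For $u\le c$ we have
\begin{equation}\label{wall}
B(x,y)=\langle(1-u)^{-1}x,y\rangle\qquad\text{for }x,y\in U=\Mov(u).
\end{equation}
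Indeed, for $z\in\Fix(u^{-1}c)$ we have $(1-c)z=(1-u)z$. These vectors $x=(1-c)z$ fill $U$ by dimension, and $z-(1-u)^{-1}x$ lies in $\Fix(u)=U^\perp$.

For subspaces $U'\subseteq U$ we give $U/U'$ the Schur complement of $B|_U$, that is, the restriction of $B$ to $\{x\in U\colon B(x,U')=0\}$. This is compatible with further restrictions and quotients. The inverse of the Schur complement is the restriction of $(B|_U)^{-1}$ to the annihilator of $U'$.

Let $G\subseteq F$ be faces of a polytope. The tangent cone $K$ of $F$ along $G$ is a pointed cone in the quotient of their direction spaces. Let $M$ be the matrix of the induced form there. We define two angles.
\begin{itemize}
\item $\beta(G,F)$ is the probability that a centered Gaussian vector with covariance $M^{-1}+M^{-\mathsf T}$ lies in $K$.
\item $\omega(G,F)$ is the probability that a centered Gaussian functional with covariance $M+M^{\mathsf T}$ lies in $K^\circ$.
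\end{itemize}
Both are positive, and both equal $1$ if $G=F$. For a symmetric form they are the usual internal and external angles, and McMullen \cite{Mc1} proved the next identity in every codimension.

\begin{lem}\label{angles}
If $G$ is a face of a polytope $P$ of codimension at most three, then
\[
\sum_{G\subseteq F\subseteq P}\beta(G,F)\,\omega(F,P)=1.
\]
\end{lem}

\pf In codimension zero there is nothing to prove, and in codimension one both angles are $\frac12$. For a $2\times2$ matrix, $M^{-1}+M^{-\mathsf T}$ is a positive multiple of $(M+M^{\mathsf T})^{-1}$. So in codimension two both angles are measured in the same Euclidean metric, and
\begin{equation}\label{two}
\beta(G,P)+\omega(G,P)=\tfrac12.
\end{equation}
The two facets containing $G$ contribute $\frac14$ each, which proves this case.

In codimension three, $G$ lies in $m$ facets $H$ and in $m$ faces $F$ of codimension two, for some $m$. The dihedral angles of the tangent cone are the numbers $\beta(F,P)$, and those of the normal cone are the numbers $\omega(G,H)$. Girard's formula for the area of a spherical polygon gives
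\[
\beta(G,P)=\frac12\sum_F\beta(F,P)-\frac{m-2}4,\qquad \omega(G,P)=\frac12\sum_H\omega(G,H)-\frac{m-2}4.
\]
The remaining terms of the sum are $\frac12\sum_F\omega(F,P)$ and $\frac12\sum_H\beta(G,H)$. Applying \eqref{two} to the pairs $F\subset P$ and $G\subset H$, we find that the total is $\frac m4+\frac m4-\frac{m-2}2=1$.\qed

Let $i^\circ(G,t)$ be the number of lattice points in the relative interior of $tG$, and let $\vol(F)$ be the relative lattice volume of $F$.

\begin{lem}\label{alcoves}
For every face $F$ of a lattice $(W,c)$-polypositroid,
\[
\sum_{G\subseteq F}\beta(G,F)\,i^\circ(G,t)=\vol(F)\,t^{\dim F}.
\]
\end{lem}

\pf The direction space $U$ of $F$ is spanned by roots. By \eqref{hyperplane} it is also an intersection of subspaces $\Mov(s_\gamma c)$. Let $u$ be the meet of these elements $s_\gamma c$. By Theorem \ref{NC}, $U$ and $\Mov(u)$ contain the same roots, so $U=\Mov(u)$.

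The same argument applies to a facet of $F$, whose direction space is therefore $\Mov(s_\gamma u)$ for some $\gamma\in R\cap U$. Translate a vertex of $F$ to the origin and put $F'=(1-u)^{-1}F\subset U$. On $U$ the adjoint of $(1-u)^{-1}$ is $-u(1-u)^{-1}$. So \eqref{hyperplane} shows that every facet of $F'$ is orthogonal to a root of $R\cap U$.

Write $u=s_1\cdots s_k$ in terms of simple roots $\alpha_i$ of $R\cap U$, with fundamental weights $\varpi_i$. The vectors $(1-u)\varpi_i=s_1\cdots s_{i-1}\alpha_i$ form a basis of the root lattice $Q\cap U$. Thus $(1-u)^{-1}$ maps $Q\cap U$ onto the weight lattice $\Lambda$ of $R\cap U$. The facets of $tF'$ therefore lie in hyperplanes $\langle\gamma^\vee,y\rangle\in\Z$, and $tF'$ is a union of alcoves of this arrangement.

By \eqref{wall}, the covariance that defines $\beta$ on $U$ is $2-u-u^{-1}=(1-u)(1-u)^{\mathsf T}$. Hence $\beta(G,F)$ is the ordinary solid angle of $F'$ along the face corresponding to $G$. The left-hand side of the lemma is thus the sum of the solid angles of $tF'$ at the points of $\Lambda$.

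The affine Weyl group preserves $\Lambda$ and permutes the alcoves transitively. So every alcove contributes the same amount, and the sum is a constant multiple of the volume of $tF'$. Letting $t\to\infty$ shows that it equals the volume normalized by $\Lambda$.\qed

\noindent{\it Proof of Theorem \ref{top}.}
We have $i(P,t)=\sum_Gi^\circ(G,t)$, where $i^\circ(G,t)$ is a polynomial of degree $\dim G$. By Lemmas \ref{angles} and \ref{alcoves}, up to a polynomial of degree at most $d-4$ this equals
\[
\sum_F\omega(F,P)\sum_{G\subseteq F}\beta(G,F)\,i^\circ(G,t)=\sum_F\omega(F,P)\vol(F)\,t^{\dim F}.
\]
All the weights $\omega(F,P)$ are positive.\qed

\noindent{\it Proof of Theorem \ref{main}.}
Types $B_n$ and $C_n$ are covered by Corollary \ref{ABC}. In the other cases $\dim P\le4$. Theorem \ref{top} then covers every coefficient except possibly the constant term, which is $1$.\qed

\subsection{Minkowski sums and generalized associahedra}

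Since \eqref{main-formula} involves only volumes of faces, it also gives positivity in several variables.

\begin{coro}
Let $P_1,\ldots,P_k$ be lattice polytopes whose Minkowski sum is a $(W,c)$-polypositroid of type $A$, $B$ or $C$. Then $|(t_1P_1+\cdots+t_kP_k)\cap Q|$ is a polynomial in the positive integers $t_1,\ldots,t_k$ with nonnegative coefficients.
\end{coro}

\pf The normal fan of $\sum t_iP_i$ does not depend on the $t_i$, so this polytope is a lattice $(W,c)$-polypositroid. Its face in direction $\theta$ is $\sum t_iP_i^\theta$. The volume of that face is a polynomial in the $t_i$ whose coefficients are positive multiples of mixed volumes, hence nonnegative. Now apply Theorem \ref{formula}.\qed

The generalized associahedra of Hohlweg, Lange and Thomas \cite{HLT} have the $c$-Cambrian fan as normal fan, and they are $(W,c)$-polypositroids \cite{LP}. The defining conditions of a polypositroid persist when the normal fan is coarsened. As a consequence of Theorem \ref{main} we obtain:

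\begin{coro}
In types $B_n$, $C_n$, $F_4$, $G_2$ and $D_4$, every lattice polytope whose normal fan coarsens a Cambrian fan is Ehrhart positive. In particular, this holds for the lattice generalized associahedra of these types.
\end{coro}

\end{document}
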